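\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity of the generalized principal eigenvalue]{On the continuity of the generalized principal eigenvalue with respect to the diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the generalized principal eigenvalue of a uniformly elliptic operator in non-divergence form responds to a uniformly small change of the leading coefficients. For coefficients with a modulus of continuity $\om$, we prove that the eigenvalue is continuous in every domain of $\R^d$, $d\ge2$, if and only if $\om$ satisfies the Dini condition. We also find the optimal rate, which is $\eps\log(1/\eps)$ for H\"older coefficients. In $\R^d$, and in domains with a thick complement, the dependence is Lipschitz for any $\om$; in the plane the constant does not depend on $\om$. For $d\ge3$ we construct a smooth uniformly elliptic operator $L$ on $\R^d$ such that the eigenvalue of $L+\eps\Delta$ does not converge to that of $L$. We also solve the continuity problem posed by Berestycki and Nadin for the eigenvalues used to bound KPP spreading speeds.
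\end{abstract}

\maketitle

\section{Introduction}

The sign of the principal eigenvalue decides whether an elliptic operator obeys the maximum principle in a bounded domain. Let $D\subset\R^d$ be a domain, possibly irregular or unbounded, and let
\begin{equation}\label{L}
Lu=a(x):D^2u+b(x)\cdot\nabla u+c(x)u,\qquad a:D^2u:=\sum_{i,j=1}^da_{ij}\partial_{ij}u,
\end{equation}
be uniformly elliptic, with bounded coefficients and $a$ continuous in $D$. The {\em generalized principal eigenvalue} of Berestycki, Nirenberg and Varadhan \cite{BNV} is
\begin{equation}\label{lam}
\la(L,D):=\sup\big\{\la:\ (L+\la)\phi\le0\text{ a.e. for some positive }\phi\in W^{2,d}_{\rm loc}(D)\big\}.
\end{equation}
In the supremum norm it is Lipschitz in $c$ and locally Lipschitz in $b$, with no assumption on $\partial D$, see \cite[Propositions 2.1 and 5.1]{BNV} and \cite[Section 2.2]{BR}.

Our subject is the remaining coefficient: {\em is $\la(L,D)$ continuous in $a$?} For self-adjoint operators in divergence form the answer can be read off from the Rayleigh quotient. For a bounded smooth domain and $a\in C(\bar D)$ it follows from the global $W^{2,p}$ estimates. Neither tool is available in general. Our first result can be summarized as follows, see Theorems \ref{thm:dini} and \ref{thm:sharp} for the full statements.

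\begin{theorem}
Let $d\ge2$ and consider coefficients $a$ with a common modulus of continuity $\om$. The map $a\mapsto\la(L,D)$ is continuous in the supremum norm for every domain $D$ if and only if $\int_0^1\om(r)r^{-1}dr<\infty$. In that case a perturbation of size $\eps$ changes the eigenvalue by at most $C(1+|\la(L,D)|)\,\Omega(\eps)$, where
\begin{equation}\label{Om}
\Omega(\eps):=\eps+\int_0^1\min\{\eps,\om(r)\}\frac{dr}{r}
\end{equation}
and $C$ does not depend on $D$. The rate $\Omega(\eps)$ is optimal for every $\om$.
\end{theorem}

Without the Dini condition continuity fails already at the Laplacian, in a ball from which a Cantor set has been removed. If the complement of $D$ is thick, or if $D=\R^d$, the Dini condition is not needed and the dependence is Lipschitz, see Theorem \ref{thm:lip}. In the plane the constant does not involve $\om$ at all, and the estimate holds in every simply connected domain. For $d\ge3$ some control of $\om$ is needed even in the whole space. In Theorem \ref{thm:visc} we give a smooth uniformly elliptic operator for which
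\begin{equation}\label{visc}
\liminf_{\eps\to0+}\la(L+\eps\Delta,\R^d)<\la(L,\R^d).
\end{equation}

We now compare these results with earlier work. The closest is that of Berestycki and Rossi \cite[Section 9]{BR}. They obtain continuity in $a$ from the Schauder estimates, under H\"older assumptions on the coefficients, in $\R^d$ or in uniformly smooth domains. We are not aware of an earlier estimate for arbitrary domains, or of an earlier uniformly elliptic counterexample. Instability under vanishing viscosity was known for degenerate operators \cite[Section 2]{BCPR}. The Dini condition is also known to be relevant to the regularity of boundary points, see \cite{Mi,DKK}.

Berestycki and Nadin \cite{BN} bound the spreading speeds of heterogeneous KPP equations on the line by means of two variants of \eqref{lam}. In \cite[Section 3.2]{BN} they state the continuity of these eigenvalues in the diffusion coefficient as an open problem. Theorem \ref{thm:BN} solves this problem and its counterpart in $\R^d$. The one-dimensional case turns out to be elementary.

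The proofs use the following tools. In arbitrary domains we put $L$ in divergence form with the help of an adjoint solution, as Avellaneda and Lin \cite{AL} did for periodic operators. We control this transformation in a norm of Dini mean oscillation type, cf.\ \cite{Pe,DK}, and then use a version of the variational formula of Donsker--Varadhan \cite{DV} and Holland \cite{Ho}. For the Lipschitz estimate we trade the perturbation of $a$ for a small Hardy potential. That potential is absorbed by a strong barrier in the sense of Ancona \cite{An}, obtained from the Feynman--Kac formula. The Cantor set examples are built from the radial operators of Gilbarg and Serrin \cite{GS}. The example \eqref{visc} uses reiterated homogenization. The idea that oscillations on many scales make a non-divergence operator unstable comes from the non-uniqueness examples of Nadirashvili \cite{Na} and Safonov \cite{Sa}; see \cite{LST} for a recent related use of laminates.

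The paper has two parts. Section \ref{sec2} fixes the notation, and Sections \ref{sec3} and \ref{sec4} state the results. The remaining sections contain the proofs: the probabilistic estimate in Section \ref{sec5}, the other auxiliary results in Section \ref{sec6}, and the proofs of the theorems in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
Unless stated otherwise, $d\ge2$. A domain is a non-empty, open and connected set. We write $U\Subset D$ if $\bar U$ is a compact subset of $D$. For a ball $B=B(x,r)$ we let $tB:=B(x,tr)$. Matrices carry the operator norm. We put
\[
\delta_D(x):={\rm dist}(x,\R^d\setminus D),\qquad\rho(x):=\min\{1,\delta_D(x)\},
\]
so that $\rho\equiv1$ if $D=\R^d$. A {\em modulus} is a continuous, concave, non-decreasing function $\om:[0,\infty)\to[0,\infty)$ with $\om(0)=0$. It is a {\em Dini modulus} if $\int_0^1\om(r)r^{-1}dr<\infty$. The letter $C$ denotes positive constants depending only on the parameters listed in the statement under consideration.

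\subsection{Elliptic operators in non-divergence form}
We always assume the first of the following hypotheses on the operator \eqref{L}.
\begin{itemize}
\item[A1)] The matrix $a$ is symmetric and continuous in $D$, with $\Lambda^{-1}I\le a\le\Lambda I$. The coefficients $b,c$ are measurable and $|b|,|c|\le\Lambda$.
\item[A2)] For a modulus $\om$ we have $|a(x)-a(y)|\le\om(|x-y|)$, $x,y\in D$.
\end{itemize}
Throughout the paper $\tilde L$ is obtained from $L$ by replacing $a$ with a matrix $\tilde a$ that satisfies the same hypotheses and
\[
\sup_D|a-\tilde a|\le\eps .
\]

\subsection{Basic properties of the principal eigenvalue}
We use the following known facts, see \cite{BNV} and \cite[Section 2.2]{BR}.
\begin{itemize}
\item[P1)] If $U\Subset D$ is a smooth domain, then $\la(L,U)$ is the Dirichlet principal eigenvalue of $-L$. Its positive eigenfunction is in $W^{2,p}(U)$ for all $p<\infty$.
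\item[P2)] $\la(L,D)$ is non-increasing in $D$ and equals the infimum of $\la(L,U)$ over such $U$. If it is finite, then $(L+\la(L,D))\phi=0$ has a positive solution, which belongs to $W^{2,p}_{\rm loc}(D)$ for all $p<\infty$.
\item[P3)] $\la(L,D)$ is a concave and non-increasing function of $c$.
\item[P4)] $-\Lambda\le\la(L,D)\le C(d,\Lambda)\rho(x)^{-2}$ for all $x\in D$.
\end{itemize}
Properties P1)--P3) remain valid if $c$ is only locally bounded in $D$, because P2) is proved by exhaustion and the interior Harnack inequality.

\section{Arbitrary domains and the Dini condition}\label{sec3}

Our first result makes no assumption on the domain. Recall that $\Omega$ is given by \eqref{Om}, and that $\Omega(\eps)\to0$ as $\eps\to0$ if $\om$ is a Dini modulus.

\begin{theorem}[Stability in arbitrary domains]\label{thm:dini}
Suppose that A2) holds with a Dini modulus $\om$. There is $C=C(d,\Lambda,\om)$ such that for every domain $D$
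\[
|\la(\tilde L,D)-\la(L,D)|\le C\big(1+|\la(L,D)|\big)\,\Omega(\eps).
\]
\end{theorem}
The proof is given in Section \ref{p:dini}. Neither the hypothesis nor the rate can be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\om$ be a modulus. Denote by $\mathcal M_\eps$ the set of smooth symmetric matrix fields $a$ on $\R^d$ that have modulus $\om$ and satisfy $|a-I|\le\eps$.
\begin{itemize}
\item[1)] If $\om$ is not a Dini modulus, then there are a bounded domain $D$ and $\delta>0$ such that
\[
\inf_{a\in\mathcal M_\eps}\la(a:D^2,D)\le\la(\Delta,D)-\delta\quad\text{for all }\eps\in(0,1).
\]
\item[2)] There is $C=C(d)$ with the following property. For each $\eps\in(0,1/C)$ one can find $a\in\mathcal M_\eps$ and a bounded smooth domain $D$ such that $\la(\Delta,D)\le C$ and
\[
\la(a:D^2,D)\le\la(\Delta,D)-C^{-1}\min\{1,\Omega(\eps)\}.
\]
\end{itemize}
\end{theorem}
The proof is given in Section \ref{p:sharp}.

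\begin{remark}
For $\om(r)=r^\alpha$, $0<\alpha\le1$, the function $\Omega(\eps)$ is of order $\eps\log(1/\eps)$. So there is no Lipschitz bound uniform over all domains, even for Lipschitz coefficients.
\end{remark}

\section{Coefficients without the Dini condition}\label{sec4}

\subsection{Domains with a thick complement}
We consider two hypotheses on the domain.
\begin{itemize}
\item[D1)] There is $\gamma>0$ such that $|B(x,r)\setminus D|\ge\gamma|B(x,r)|$ for $x\in\partial D$ and $r\le1$.
\item[D2)] $d=2$ and $D$ is simply connected.
\end{itemize}
Note that $D=\R^d$ satisfies D1).

\begin{theorem}[Lipschitz dependence]\label{thm:lip}
Let $D$ satisfy D1) or D2). Suppose that either $d=2$, or A2) holds with an arbitrary modulus $\om$. Then
\[
|\la(\tilde L,D)-\la(L,D)|\le C\big(1+|\la(L,D)|\big)\,\eps .
\]
The constant depends only on $d$ and $\Lambda$, on $\gamma$ in case D1), and on $\om$ if $d\ge3$.
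\end{theorem}
The proof is given in Section \ref{p:lip}.

\subsection{A counterexample in dimensions $d\ge3$}

\begin{theorem}[Instability under vanishing viscosity]\label{thm:visc}
Let $d\ge3$. There is a smooth diagonal matrix field $a$ on $\R^d$ such that $L=a:D^2+\partial_1$ satisfies A1) and \eqref{visc}. More precisely, there are numbers $\la_-<\la_+$, a sequence $\eps_n\to0+$ and balls $B_n$ of equal radii such that
\[
\la(L+\eps_n\Delta,B_n)\le\la_-<\la_+\le\la(L,\R^d),\quad n\ge1 .
\]
\end{theorem}
The proof is given in Section \ref{p:visc}. Since $\la(L,B_n)\ge\la_+$, the theorem also shows that, even in a fixed ball, the eigenvalue has no modulus of continuity depending only on $\Lambda$.

\subsection{The eigenvalues of Berestycki and Nadin}

\begin{definition}
For $d=1$ let $D=(R,\infty)$, $R\ge-\infty$, and let $b,c$ be continuous. As in \cite{BN}, let $\mathcal A$ be the class of positive $\phi\in C^2(D)\cap C^1(\bar D)$ such that
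\begin{equation}\label{adm}
\nabla\log\phi\text{ is bounded}\quad\text{and}\quad\log\phi(x)=o(|x|)\text{ as }|x|\to\infty .
\end{equation}
For $d\ge2$ let $D=\R^d$ and let $\mathcal A$ be the class of positive $\phi\in W^{2,d}_{\rm loc}(\R^d)$ satisfying \eqref{adm}. Put
\begin{align*}
\overline\la(L)&:=\inf\{\la:\ L\phi\le\la\phi\text{ for some }\phi\in\mathcal A\},\\
\underline\la(L)&:=\sup\{\la:\ L\phi\ge\la\phi\text{ for some }\phi\in\mathcal A\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:BN}
Suppose that either $d\le2$, or A2) holds. Then
\[
|\overline\la(\tilde L)-\overline\la(L)|+|\underline\la(\tilde L)-\underline\la(L)|\le C\eps,
\]
where $C$ depends only on $d$ and $\Lambda$, and on $\om$ if $d\ge3$.
\end{theorem}
The proof is given in Section \ref{p:BN}.

\section{Probabilistic preliminaries and a strong barrier}\label{sec5}

\subsection{The diffusion and its exit time}
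Let $U\Subset D$ be a smooth domain. Extend $a$ from $\bar U$ to a continuous field on $\R^d$ with the same ellipticity bounds. Let $(X_t,P_x)$ be the strong Markov solution of the martingale problem for $a:D^2$, and let $\tau_V$ be its exit time from a set $V$. For bounded $f$, the solution $w\in W^{2,p}(U)$, $p>d$, of $a:D^2w=-f$, $w|_{\partial U}=0$, is given by the Feynman--Kac formula
\begin{equation}\label{FK}
w(x)=\E_x\int_0^{\tau_U}f(X_t)\,dt,
\end{equation}
see e.g.\ \cite[Proposition 4.6]{KK}. It\^o's formula for $|X_t-x|^2$ gives $\E_x\tau_{B(x,r)}\le Cr^2$.

\begin{lemma}\label{lem:esc}
Assume D1) or D2). There is $\kappa\in(0,1)$, depending only on $d,\Lambda$ and, in case D1), on $\gamma$, such that
\[
P_x\big(\tau_U<\tau_{B(x,4r)}\big)\ge\kappa\quad\text{whenever }x\in U,\ \delta_D(x)\le r\le1 .
\]
\end{lemma}
\begin{proof}
Under D1) the set $B(x,2r)\setminus D$ has measure at least $\gamma|B(x,r)|$. By the Krylov--Safonov estimate \cite[Section V.7]{Ba}, the probability of hitting it before $\tau_{B(x,4r)}$ is bounded below.

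Assume D2). By scaling and the support theorem \cite[Theorem I.8.5]{Ba}, with a probability bounded below in terms of $\Lambda$, the path makes a closed loop around $\bar B(x,r)$ before $\tau_{B(x,4r)}$. This loop winds around a point of $\partial D$, so it is not contained in $D$.
\end{proof}

\subsection{An inequality of Hardy type}
The next result gives a strong barrier, cf.\ \cite{An}. Related boundary estimates can be found in \cite{CS}.

\begin{proposition}\label{prop:hardy}
Assume D1) or D2). There are $\kappa_0,C>0$, depending on the same parameters as $\kappa$, such that
$\la(L+\kappa_0\rho^{-2},D)\ge-C$.
\end{proposition}
\begin{proof}
By P2) it suffices to bound $\la(L+\kappa_0\rho^{-2},U)$ for a smooth $U\Subset D$. If $\rho\equiv1$ on $U$, use the test function $1$. Otherwise, for $r\le1$ let $w_r$ be given by \eqref{FK} with $f=1_{\{\delta_D\le r\}}$, and put
\[
m(s):=\sup\{w_r(x):\ x\in U,\ \delta_D(x)\le s\},\qquad\sup\emptyset:=0 .
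\]
The strong Markov property at the hitting time of $\{\delta_D\le r\}$ gives $w_r\le m(r)$. Applied at $\tau_{B(x,4s)}$, together with Lemma \ref{lem:esc}, it gives
\[
m(s)\le Cs^2+(1-\kappa)m(5s),\quad s\le1 .
\]
Taking $s=r$ we get $m(r)\le Cr^2$. Fix $\alpha\in(0,1)$ with $(1-\kappa)5^{2\alpha}<1$. Iteration over $s=5^{-j}r$ yields
\[
w_r\le Cr^2\min\{1,(\delta_D/r)^{2\alpha}\}.
\]
Let $w:=\sum r^{\alpha-2}w_r$, summed over $r=2^{-k}$, $k\ge0$. Only finitely many terms are non-zero, and $0<w\le C\rho^\alpha$ in $U$. We have $a:D^2w\le-(2\rho)^{\alpha-2}$ where $\delta_D\le1$, and $a:D^2w=0$ elsewhere. Hence
$a:D^2w\le-2\kappa_0(\rho^{-2}-1)w$ for a suitable $\kappa_0>0$. Therefore
\[
\frac{L\sqrt w}{\sqrt w}=\frac{a:D^2w}{2w}-\frac{a\nabla w\cdot\nabla w}{4w^2}+\frac{b\cdot\nabla w}{2w}+c\le-\kappa_0\rho^{-2}+C .\qedhere
\]
\end{proof}

\section{Some auxiliary results}\label{sec6}

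\subsection{A stable reduction to the divergence form}
Let $f_B$ denote the mean of $f$ over a ball $B$, and put
\begin{gather*}
o(f,r):=\sup_{B\text{ of radius }r}\Big(\frac1{|B|}\int_B|f-f_B|^2\Big)^{1/2},\\
\|f\|_*:=\|f\|_\infty+\sum_{k\in\Z}o(f,2^k).
\end{gather*}
Since $o(fg,r)\le\|f\|_\infty o(g,r)+\|g\|_\infty o(f,r)$, we have $\|fg\|_*\le\|f\|_*\|g\|_*$. Bounds of the following kind go back to Peetre \cite{Pe}.

\begin{lemma}\label{lem:CZ}
Let $T$ be a Fourier multiplier whose symbol is homogeneous of degree $0$ and smooth off the origin. Then $\|Tf\|_*\le C\|f\|_*$ for $f\in L^2(\R^d)$. Here $C$ is at most a dimensional multiple of the $C^k$ norm of the symbol on the unit sphere, for some $k=k(d)$.
\end{lemma}
\begin{proof}
Let $B=B(x_0,r)$ and $B'=B(x_0,R)$ with $R$ large. Write
\[
f=(f-f_{2B})1_{2B}+(f-f_{2B})1_{B'\setminus2B}+\big(f_{2B}1_{B'}+f1_{\R^d\setminus B'}\big).
\]
The first term is handled by Plancherel's theorem. For the second we use the bound $C|x|^{-d-1}$ on the gradient of the kernel, and the fact that the mean of $|f-f_{2B}|$ over $2^jB$ is at most $C\sum_{1\le i\le j}o(f,2^ir)$. The image of the third term has gradient $O(1/R)$ on $B$, by scaling. Letting $R\to\infty$ we get
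\[
o(Tf,r)\le C\sum_{j\ge1}2^{-j}o(f,2^jr).
\]
Now sum over $r=2^k$. The means of $Tf\in L^2$ over $B(x,2^k)$ tend to $0$ as $k\to\infty$, and to $Tf(x)$ a.e.\ as $k\to-\infty$. Hence also $\|Tf\|_\infty\le C\sum_ko(Tf,2^k)$.
\end{proof}

\begin{lemma}\label{lem:div}
Suppose that A2) holds with a Dini modulus. There exist a function $W$ with $1/2\le W\le2$, a matrix field $A$ with symmetric part $Wa$, and a vector field $h$, such that $|A|+|h|\le C$ and, in the sense of distributions,
\begin{equation}\label{div}
WLu=\dv(A\nabla u)+h\cdot\nabla u+Wcu,\quad u\in W^{2,2}_{\rm loc}(D).
\end{equation}
The corresponding objects for $\tilde L$ satisfy
\begin{equation}\label{diff}
|W-\tilde W|+|A-\tilde A|+|h-\tilde h|\le C\,\Omega(\eps).
\end{equation}
Here $C=C(d,\Lambda,\om)$.
\end{lemma}
\begin{proof}
Extend $a,\tilde a$ to $\R^d$ by the Whitney operator \cite[Section VI.2]{St}. It is linear and takes convex combinations of values. So it preserves the ellipticity bounds and the bound $|a-\tilde a|\le\eps$, and it multiplies $\om$ by a dimensional constant.

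Fix $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$, and let $r_0\le1$, $z\in\R^d$. If $g$ has a modulus $\sigma$, then $f:=\eta((\cdot-z)/r_0)(g-g(z))$ satisfies $|f|\le C\sigma(r_0)$ and
\[
o(f,r)\le\begin{cases}C\sigma(r),&r\le r_0,\\ C\sigma(r_0)(r_0/r)^{d/2},&r>r_0.\end{cases}
\]
Thus $\|f\|_*\le C\int_0^{r_0}\sigma(r)r^{-1}dr$. Let $m:=a(z)$ and $e:=\eta((\cdot-z)/r_0)(a-m)$, and define $\tilde m,\tilde e$ likewise. We can choose $r_0=r_0(d,\Lambda,\om)$ so that $\|e\|_*$ and $\|\tilde e\|_*$ are as small as we need. Since $a-\tilde a$ has the modulus $C\min\{\eps,\om\}$,
\begin{equation}\label{ee}
|m-\tilde m|+\|e-\tilde e\|_*\le C\,\Omega(\eps).
\end{equation}

For a matrix field $F$ define $T_mF$ by $\widehat{T_mF}(\xi)=\hat F(\xi)\xi\cdot\xi/(m\xi\cdot\xi)$. By Lemma \ref{lem:CZ} the equation
\[
w=-T_m\big((1+w)e\big)
\]
is solved by a Neumann series, convergent in $L^2$ and in $\|\cdot\|_*$, and $\|w\|_*\le1/2$. The symmetric field $G:=wm+(1+w)e$ then satisfies $\hat G\xi\cdot\xi=0$. Define a real antisymmetric field $S$ by
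\[
\hat S_{ij}:=|\xi|^{-2}\big(\xi_j(\hat G\xi)_i-\xi_i(\hat G\xi)_j\big).
\]
Then $\sum_i\xi_i(\hat G+\hat S)_{ij}=0$. Put $W^z:=1+w$ and $A^z:=m+G+S$. We have $\sum_i\partial_iA^z_{ij}=0$, and the symmetric part of $A^z$ equals $W^za$ on $B(z,r_0)$.

By Lemma \ref{lem:CZ}, the norm of $T_m-T_{\tilde m}$ is at most $C|m-\tilde m|$. Subtracting the equations for $w$ and $\tilde w$ and using \eqref{ee}, we get $\|w-\tilde w\|_*\le C\Omega(\eps)$. The same bound follows for $G-\tilde G$ and then for $S-\tilde S$.

Finally, take a partition of unity $\chi_z\in C_c^\infty(B(z,r_0))$ that consists of lattice translates of one non-negative function. Let $W:=\sum\chi_zW^z$ and $A:=\sum\chi_zA^z$. The distribution
\[
\beta_j:=\sum_i\partial_iA_{ij}=\sum_{z,i}A^z_{ij}\,\partial_i\chi_z
\]
is a bounded function. We have $\dv(A\nabla u)=Wa:D^2u+\beta\cdot\nabla u$ for smooth $u$, and by density for $u\in W^{2,2}_{\rm loc}$. So \eqref{div} and \eqref{diff} hold with $h:=Wb-\beta$.
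\end{proof}

\subsection{A variational inequality}
Let $W,A,h$ be as in Lemma \ref{lem:div} and let $U\Subset D$ be a smooth domain. Put
\[
\mathcal E(u,v):=\int_U\big(A\nabla u\cdot\nabla v-v\,h\cdot\nabla u-Wcuv\big).
\]
For bounded $\mu\in H^1_0(U)$ and bounded $\psi\in H^1(U)$ let
\begin{equation}\label{Q}
\begin{split}
Q(\mu,\psi)&:=\mathcal E(e^\psi,\mu e^{-\psi})\\
&=\int_U\Big(A\nabla\psi\cdot\nabla\mu-\mu\big(A\nabla\psi\cdot\nabla\psi+h\cdot\nabla\psi+Wc\big)\Big).
\end{split}
\end{equation}
We need one half of the variational formula of \cite{DV,Ho}, for coefficients that are not differentiable.

\begin{lemma}\label{lem:var}
Let $\la=\la(L,U)$. There is a bounded non-negative $\mu\in H^1_0(U)$, with $\int_U\mu=1$, such that
\begin{equation}\label{var}
Q(\mu,\psi)\le\la\int_UW\mu\quad\text{for all bounded }\psi\in H^1(U).
\end{equation}
Moreover, with $C=C(d,\Lambda,\om)$,
\begin{equation}\label{fisher}
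\int_{\{\mu>0\}}\frac{|\nabla\mu|^2}{\mu}\le C(1+|\la|).
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi\in C^1(\bar U)$ be the principal eigenfunction. By \eqref{div}, $\mathcal E(\phi,v)=\la\int W\phi v$ for $v\in H^1_0(U)$. The resolvent of $\mathcal E$ in $L^2(W\,dx)$, at a large parameter, is positive and compact. The Krein--Rutman theorem gives a non-zero $\phi^*\in H^1_0(U)$, $\phi^*\ge0$, with
\[
\mathcal E(v,\phi^*)=\la\int Wv\phi^*,\quad v\in H^1_0(U);
\]
the choice $v=\phi$ shows that the eigenvalue is indeed $\la$. By \cite[Theorem 8.15]{GT}, $\phi^*$ is bounded. Let $\mu:=\phi\phi^*$, normalized so that $\int\mu=1$, and
\[
J:=\phi A^T\nabla\phi^*-\phi^*A\nabla\phi-\mu h .
\]
For bounded $g\in H^1(U)$ we have
\[
\int J\cdot\nabla g=\mathcal E(g\phi,\phi^*)-\mathcal E(\phi,g\phi^*)=0 .
\]
By the Hopf lemma $\phi$ is comparable with $\delta_U$, so $J/\phi\in L^2(U)$ by Hardy's inequality. Taking $g=\psi-\log(\phi+t)$ and letting $t\to0+$, we get $\int J\cdot Y=0$, where $Y:=\nabla\psi-\nabla\phi/\phi$. Substitution of $\nabla\psi=\nabla\phi/\phi+Y$ into \eqref{Q} gives
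\[
Q(\mu,\psi)=\mathcal E(\phi,\phi^*)+\int J\cdot Y-\int\mu\,AY\cdot Y\le\la\int W\mu ,
\]
which is \eqref{var}.

Now take $\psi=\frac12\log(\mu+t)$ in \eqref{var} and let $I_t:=\int|\nabla\mu|^2/(\mu+t)$. As $A\xi\cdot\xi\ge|\xi|^2/(2\Lambda)$, we obtain
$I_t/(8\Lambda)-C\sqrt{I_t}-C\le2|\la|$. Letting $t\to0+$ gives \eqref{fisher}.
\end{proof}

\subsection{Correction of a positive solution}
Suppose that $d=2$ or that A2) holds. Then for some $p>d$, all balls $B$ of radius $r\le1$ with $2B\Subset D$, and all $u\in W^{2,p}(2B)$,
\begin{multline}\label{W2p}
r^{2-d/p}\|D^2u\|_{L^p(B)}+r\sup_B|\nabla u|\\
\le C\Big(r^{2-d/p}\|a:D^2u+b\cdot\nabla u\|_{L^p(2B)}+\sup_{2B}|u|\Big).
\end{multline}
Under A2) this is \cite[Theorem 9.11]{GT} combined with the Sobolev embedding. For $d=2$ it holds with $p>2$ and $C$ depending only on $\Lambda$, by Campanato's theorem \cite{Ca}, since in the plane uniform ellipticity implies the Cordes condition.

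\begin{lemma}\label{lem:corr}
Suppose that $d=2$ or that A2) holds, and let $D$ be any domain. Let $|V|\le K\rho^{-2}$ and let $\phi>0$ solve $(L+V)\phi=0$ in $D$. If $\eps\le1/C$, there is $\tilde\phi\in W^{2,p}_{\rm loc}(D)$ such that
\[
\tfrac12\phi\le\tilde\phi\le2\phi,\qquad|\nabla\tilde\phi|\le C\rho^{-1}\tilde\phi,\qquad|(\tilde L+V)\tilde\phi|\le C\eps\rho^{-2}\tilde\phi .
\]
The constant depends only on $d,\Lambda,K$, and on $\om$ if $d\ge3$.
\end{lemma}
\begin{proof}
Take a locally finite Whitney cover of $D$, with bounded overlap, by balls $B_k=B(x_k,r_k)$, $r_k=\rho(x_k)/10$. Let $\chi_k\in C_c^\infty(B_k)$ be a partition of unity with $|D^j\chi_k|\le Cr_k^{-j}$, $j\le2$. By the Harnack inequality \cite[Corollary 9.25]{GT}, $\phi$ is comparable with $\phi(x_k)$ on $4B_k$. Hence \eqref{W2p} gives
\[
r_k^{2-d/p}\|D^2\phi\|_{L^p(2B_k)}+r_k\sup_{2B_k}|\nabla\phi|\le C\phi(x_k).
\]
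Let $v_k\in W^{2,p}(2B_k)$ solve
\[
\tilde a:D^2v_k=(a-\tilde a):D^2\phi\ \text{ in }2B_k,\qquad v_k=0\ \text{ on }\partial(2B_k).
\]
The Aleksandrov estimate \cite[Theorem 9.1]{GT}, followed by \eqref{W2p} for $\tilde a$, shows that $|v_k|+r_k|\nabla v_k|\le C\eps\phi$ on $B_k$. Put $\tilde\phi:=\phi+\sum_k\chi_kv_k$. We have $(\tilde L+V)\phi=(\tilde a-a):D^2\phi$, and this is cancelled by $\sum_k\chi_k\tilde a:D^2v_k$. The other terms of $(\tilde L+V)\tilde\phi$ involve only $v_k$ and $\nabla v_k$, and are bounded by $C\eps\rho^{-2}\phi$.
\end{proof}

\subsection{Nested families of balls}\label{sec:balls}
Fix $\theta\in(0,1/2)$ and $N$ disjoint closed balls of radius $\theta$ in $B(0,1/2)$, with $N\theta^{d-2}\ge4$. This is possible for small $\theta$, since $N$ can be of order $\theta^{-d}$.

We consider sets $E_0=\bar B(0,1)\supset E_1\supset\dots$, where $E_k$ is a union of $N_k$ disjoint closed balls of radius $r_k$. The set $E_{k+1}$ is obtained from $E_k$ by one of two steps.
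\begin{itemize}
\item {\em Splitting.} Each ball is replaced by a scaled copy of the $N$ balls fixed above.
\item {\em Shrinking with capacity $\kappa>0$.} Each ball is replaced by a smaller concentric one. Let $u_k$ equal $0$ on $E_{k+1}$, equal $1$ off $E_k$, and be harmonic in between. The new radius is chosen so that $\int|\nabla u_k|^2=\kappa$. This is possible for every $\kappa$, as $d\ge2$.
\end{itemize}
Let $q_k:=r_k^{2-d}/N_k$ and let $\ell_k(f)$ be the mean of $f$ over $\partial E_k$.

\begin{lemma}\label{lem:means}
Let $f\in H^1(\R^d)$. If step $k$ is a splitting, then
\[
q_{k+1}\le q_k/4,\qquad|\ell_{k+1}(f)-\ell_k(f)|\le C\sqrt{q_k}\,\|\nabla f\|_{L^2(E_k)} .
\]
If it is a shrinking with capacity $\kappa$, then
\[
q_{k+1}\le q_k+C/\kappa,\qquad|\ell_{k+1}(f)-\ell_k(f)|\le\kappa^{-1/2}\|\nabla f\|_{L^2(E_k)} .
\]
Here $C=C(d)$.
\end{lemma}
\begin{proof}
The bounds on $q_{k+1}$ follow from $N\theta^{d-2}\ge4$ and from the formula for the capacity of a spherical shell. In a splitting, the trace and Poincar\'e inequalities bound the difference of the means within one ball $B$ of $E_k$ by $Cr_k^{1-d/2}\|\nabla f\|_{L^2(B)}$. Average over $B$ and use the Cauchy--Schwarz inequality. In a shrinking, Green's formula gives $\int\nabla f\cdot\nabla u_k=\kappa(\ell_k(f)-\ell_{k+1}(f))$.
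\end{proof}

\begin{lemma}\label{lem:weight}
Let $\eps\in(0,1)$, $\sigma:=\min\{\eps,\om\}$, and let $s_n$ be the sum of $\sigma(r_k)$ over the splitting steps $k<n$. For each $n$ there are $a\in\mathcal M_\eps$ and a smooth function $W$ such that
\[
0<W\le1,\qquad\int_{\R^d}(1-W)\le C\eps,\qquad W=e^{-\gamma_0s_n}\text{ on }E_n,
\]
and for every bounded domain $D$ and non-zero $f\in H^1_0(D)$
\begin{equation}\label{ray}
\la(a:D^2,D)\le(1+\eps)\frac{\int W|\nabla f|^2}{\int Wf^2}.
\end{equation}
The constants $C,\gamma_0>0$ depend only on $d$.
\end{lemma}
\begin{proof}
Fix a non-zero $\zeta\in C_c^\infty((1/2,1))$, $\zeta\ge0$, so small that
\[
Z(x):=\zeta(|x|)\Big(I-\frac{x\otimes x}{|x|^2}\Big)
\]
has supremum and Lipschitz constant at most $1/4$. Let
\[
a(x):=I+\sum_{k}\sum_y\sigma(r_k)\,Z\Big(\frac{x-y}{r_k}\Big),
\]
where $k<n$ runs over the splitting steps and $y$ over the centres of the balls of $E_k$. The terms are supported in disjoint shells. By the concavity of $\sigma$ each of them has the modulus $\sigma/2$. Thus $a\in\mathcal M_\eps$.

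Let $W$ be continuous, equal to $1$ off $E_0$, and locally constant off the shells. In each shell let it be the function of $r=|x-y|$ that solves
\[
W'/W=(d-1)\sigma(r_k)\zeta(r/r_k)/r .
\]
A direct computation gives $\dv(Wa)=0$, so $Wa:D^2u=\dv(Wa\nabla u)$. Inequality \eqref{ray} follows from the Rayleigh formula and P1), P2). Passing inwards through a shell multiplies $W$ by $e^{-\gamma_0\sigma(r_k)}$, where $\gamma_0:=(d-1)\int\zeta(s)s^{-1}ds$. This gives the value of $W$ on $E_n$. It also gives $1-W\le\gamma_0\eps\sum_k1_{E_k}$, summed over the splitting steps. Each of these divides the volume by at least $2^d$.
\end{proof}

\subsection{An unstable iteration of laminates}\label{sec:lam}
We recall some classical facts, see \cite[Chapter 3]{BLP} and \cite{Ev}. A smooth, elliptic, $\Z^d$-periodic field $a$ has a unique periodic probability density $m$ with $\sum\partial_{ij}(a_{ij}m)=0$. Its {\em effective matrix} is $\bar a:=\int_{[0,1]^d}am$.

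Let $\Theta(x,y)$ be smooth, elliptic and periodic in $y$, and let $\bar\Theta(x)$ be the effective matrix of $\Theta(x,\cdot)$. The periodic mean zero solutions of $\Theta:D_y^2w_{ij}=\bar\Theta_{ij}-\Theta_{ij}$ are smooth in $(x,y)$. For a smooth $v$ put
\[
v_N(x):=v(x)+N^{-2}\sum_{i,j}w_{ij}(x,Nx)\,\partial_{ij}v(x).
\]
As $N\to\infty$, locally uniformly,
\begin{equation}\label{two}
v_N\to v,\qquad\nabla v_N\to\nabla v,\qquad\Theta(x,Nx):D^2v_N\to\bar\Theta(x):D^2v .
\end{equation}
Moreover $v_N(x)=v(x)$ whenever $\Theta(x,\cdot)$ is constant.

For positive diagonal matrices $M^l$ and weights $t_l>0$ with sum $1$, define their {\em laminate in direction $i$} as
\[
\mathcal R_i\big(t_1,M^1;t_2,M^2;\dots\big):=\Big(\sum_l\frac{t_l}{M^l_{ii}}\Big)^{-1}\sum_l\frac{t_l}{M^l_{ii}}M^l .
\]
Let $\mathcal P$ be the class of smooth $\Z^d$-periodic diagonal fields with diagonal entries in $[1/21,25]$. For a fixed $\eps>0$, let $\mathcal K_\eps$ be the closure of the set of pairs $(\bar a,\overline{a+\eps I})$, $a\in\mathcal P$. It consists of pairs of diagonal matrices and is invariant under permutations of the coordinates.

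\begin{lemma}\label{lem:att}
The set $\mathcal K_\eps$ is closed under laminations, performed on both components with the same direction and weights.
\end{lemma}
\begin{proof}
It suffices to laminate pairs that come from fields $a^l\in\mathcal P$. Let $\chi_l$ be a smooth $1$-periodic partition of unity on $\R$, with $\chi_l=1$ on a subset of $[0,1]$ of measure close to $t_l$. Put $\Theta(x,y):=\sum_l\chi_l(x_i)a^l(y)$. Then $\bar\Theta$ depends only on $x_i$, and
\[
M:=\Big(\int_0^1\frac{dx_i}{\bar\Theta_{ii}}\Big)^{-1}\int_0^1\frac{\bar\Theta}{\bar\Theta_{ii}}\,dx_i
\]
is as close as we wish to the laminate of the matrices $\overline{a^l}$.

For a symmetric matrix $H$, the definition of $M$ allows us to solve $\bar\Theta:D^2v=M:H$ with $v=\frac12Hx\cdot x+g(x_i)$ and $g$ periodic. For an integer $N$, the field $a_N(x):=\Theta(x,Nx)$ is in $\mathcal P$ and $v_N-\frac12Hx\cdot x$ is periodic. Integrating the last relation in \eqref{two} against the invariant density of $a_N$, we get $\overline{a_N}:H\to M:H$. The same argument applies to $\Theta+\eps I=\sum_l\chi_l(a^l+\eps I)$.
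\end{proof}

\begin{lemma}\label{lem:unst}
Let $d\ge3$. There is $\beta>1$ such that for all sufficiently small $\eps>0$ and all $\eta>0$ one can find $a\in\mathcal P$ with
\[
\bar a_{11}<1+\eta\qquad\text{and}\qquad(\overline{a+\eps I})_{11}>\beta .
\]
\end{lemma}
\begin{proof}
We record only the first three diagonal entries of a matrix. The others equal $1$ in the first component of each pair and $1+\eps$ in the second, and laminations do not change them. Put
\[
P_1=(25,1,1),\quad P_2=(1,25,1),\quad P_3=\big(\tfrac37,\tfrac17,2\big),\quad P_4=\big(\tfrac1{21},\tfrac17,\tfrac23\big),
\]
and $P_l^\eps:=P_l+\eps I$. For $M=(M_1,M_2,M_3)$ define
\begin{align*}
M'&:=\mathcal R_1\big(\tfrac16,(M_1,M_3,M_2);\ \tfrac56,P^\eps_1\big),\\
M''&:=\mathcal R_2\big(\tfrac16,(M_3,M_2,M_1);\ \tfrac56,P^\eps_2\big),\\
F_\eps(M)&:=\mathcal R_3\big(\tfrac3{20},M';\ \tfrac3{20},M'';\ \tfrac7{20},P^\eps_3;\ \tfrac7{20},P^\eps_4\big).
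\end{align*}
For $\eps=0$ and $M=I+\xi$ we compute, up to errors $O(|\xi|^2)$,
\begin{gather*}
M'=(5,1,1)+\tfrac56(5\xi_1,\xi_3,\xi_2),\qquad M''=(1,5,1)+\tfrac56(\xi_3,5\xi_2,\xi_1),\\
F_0(M)=I+\tfrac18\big(5\xi_1-4\xi_2+\xi_3,\ 5\xi_2-4\xi_1+\xi_3,\ \xi_1+\xi_2\big).
\end{gather*}
In particular $F_0(I)=I$. By Lemma \ref{lem:att},
\begin{equation}\label{orbit}
\big(I,F_\eps^k((1+\eps)I)\big)\in\mathcal K_\eps,\quad k\ge0 .
\end{equation}

Consider the difference between the first two entries of $F_\eps(I)$. The contributions of $M'$ and $M''$ cancel by symmetry. So it equals
\[
(1+O(\eps))\,\frac7{20}\Big(\frac{2/7}{2+\eps}-\frac{2/21}{2/3+\eps}\Big)=\frac{\eps}{20}+O(\eps^2).
\]
Write $M=(1+y_1+s,\,1+y_1-s,\,1+y_2)$ and $|y|:=\max\{|y_1|,|y_2|\}$. Let $(s',y')$ be the coordinates of $F_\eps(M)$. We have shown that, for some $C_0\ge1$ and small $s,y,\eps$,
\begin{equation}\label{dyn}
\begin{split}
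\big|s'-\tfrac98s-\tfrac1{40}\eps\big|&\le C_0(s^2+|y|^2+\eps^2),\\
|y'|&\le\tfrac14|y|+C_0\eps+C_0(s^2+|y|^2).
\end{split}
\end{equation}

The orbit in \eqref{orbit} starts from $s=0$, $|y|=\eps$. For fixed $k$ and small $\eps$, its $k$-th point satisfies $|y|\le2C_0\eps$ and $s=\frac15((9/8)^k-1)\eps+O(\eps^2)$. Hence, for small $\eps$, the orbit enters the set
\[
\mathcal C:=\{s\ge8C_0\eps,\ |y|\le s/2\}.
\]
By \eqref{dyn} there is $s_*>0$, independent of $\eps$, such that $(s,y)\in\mathcal C$ and $s\le s_*$ imply $s'\ge\frac{17}{16}s$ and $|y'|\le s/2$. Thus the orbit reaches a point of $\mathcal C$ with $s>s_*$. At that point $M_1>1+s_*/2=:\beta$. The lemma now follows from \eqref{orbit}.
\end{proof}

\section{Proofs of the main results}\label{sec7}

In Theorems \ref{thm:dini} and \ref{thm:lip} it suffices to prove a one-sided bound and then to exchange $L$ and $\tilde L$. For Theorem \ref{thm:dini} this is because both eigenvalues are at least $-\Lambda$. For Theorem \ref{thm:lip} we may take $\eps$ small, so that the term $C\eps|\la(\tilde L,D)-\la(L,D)|$ can be absorbed. Indeed, the general case follows by dividing the segment from $a$ to $\tilde a$ into a bounded number of short pieces.

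\subsection{Proof of Theorem \ref{thm:dini}}\label{p:dini}
Let $U\Subset D$ be a smooth domain, $\la:=\la(L,U)$, and let $\mu$ be given by Lemma \ref{lem:var}. Let $\tilde\la:=\la(\tilde L,D)$, let $\tilde\phi$ be the corresponding positive solution from P2), and put $\psi:=\log\tilde\phi\in C^1(\bar U)$. Define $\tilde Q$ by \eqref{Q} with $\tilde W,\tilde A,\tilde h$. By \eqref{div},
\begin{equation}\label{Qt}
\tilde Q(\mu,\psi)=\tilde\la\int\tilde W\mu\ge-2\Lambda .
\end{equation}
Let $P:=\int\mu|\nabla\psi|^2$. By \eqref{fisher},
\[
\int|\nabla\psi|\,|\nabla\mu|\le C\sqrt{P(1+|\la|)} .
\]
So \eqref{Qt} gives $P/(2\Lambda)\le C\sqrt{P(1+|\la|)}+C$, that is, $P\le C(1+|\la|)$. Together with \eqref{diff} this shows that
\[
|\tilde Q(\mu,\psi)-Q(\mu,\psi)|\le C(1+|\la|)\,\Omega(\eps).
\]
From \eqref{Qt} and \eqref{var} we get
\[
\tilde\la\int\tilde W\mu\le\la\int W\mu+C(1+|\la|)\,\Omega(\eps).
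\]
Since $\tilde W\ge1/2$ and $|W-\tilde W|\le C\Omega(\eps)$, we conclude that $\tilde\la\le\la+C(1+|\la|)\Omega(\eps)$. The constant does not depend on $U$, so P2) ends the proof.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{p:sharp}
We use the notation of Section \ref{sec:balls}. Let $B:=B(0,2)$ and let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $B$, with $\|\varphi\|_{L^2}=1$. Put $\varphi_0:=\min_{E_0}\varphi>0$.

\subsubsection*{Proof of part 1)}
We construct the sets $E_k$ in stages $j=1,2,\dots$. In stage $j$ we split, at least once, until $q_k\le4^{-j}$ and the sum of $\om(r_i)$ over all splitting steps made so far exceeds $j^2$. This takes finitely many steps, because $\om$ is not a Dini modulus. Then we shrink with capacity $4^j$, and denote the index of this step by $k_j$. Let
\[
D:=B\setminus\bigcap_kE_k .
\]
This set is connected, being the increasing union of the connected sets $B\setminus E_k$.

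By Lemma \ref{lem:means}, stage $j$ starts with $q_k\le C4^{-j}$. The norms of the functionals $\ell_{k+1}-\ell_k$ on $H^1_0(B)$ therefore add up to at most $C2^{-j}$ in this stage. So $\ell_k$ converges to a bounded functional $\ell$. It vanishes on $C_c^\infty(D)$, while $\ell(\varphi)\ge\varphi_0$. Hence $\varphi\notin H^1_0(D)$. The Rayleigh quotient attains its minimum on $H^1_0(D)$, and $\la(\Delta,B)$ is simple. It follows that
\[
\delta:=\la(\Delta,D)-\la(\Delta,B)>0 .
\]

Fix a small $\eps$ and apply Lemma \ref{lem:weight} with $n=k_j$ and $f=\varphi u_{k_j}\in H^1_0(D)$. Since $\om(r_k)\le\eps$ for all large $k$, we have $s_{k_j}\ge j^2-C_\eps$. Thus
\begin{gather*}
\Big(\int W|\nabla f|^2\Big)^{1/2}\le\la(\Delta,B)^{1/2}+C2^je^{-\gamma_0(j^2-C_\eps)/2},\\
\int Wf^2\ge1-C\eps-C|E_{k_j}| .
\end{gather*}
Letting $j\to\infty$ in \eqref{ray}, we get
\[
\inf_{a\in\mathcal M_\eps}\la(a:D^2,D)\le\la(\Delta,B)+C\eps .
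\]
The left-hand side is non-increasing in $\eps$, so the term $C\eps$ can be dropped.

\subsubsection*{Proof of part 2)}
Split $n$ times, shrink once with capacity $\kappa\le1$, and let $D:=B\setminus E_{n+1}$. Let $f\ge0$ be the $L^2$-normalized first eigenfunction of $-\Delta$ in $D$, extended by zero. For large $n$ the test function $\varphi u_n$ gives
\[
\la(\Delta,D)\le\la(\Delta,B)+C\big(\sqrt\kappa+|E_n|\big)\le C .
\]
By the spectral gap in $B$, it follows that $\|f-\varphi\|^2_{H^1}\le C(\sqrt\kappa+|E_n|)$. By Lemma \ref{lem:means} the norm of $\ell_n$ is bounded uniformly in $n$. So we can fix $\kappa=\kappa(d)$ such that $\ell_n(f)\ge\varphi_0/2$ for large $n$. As $\ell_{n+1}(f)=0$, the same lemma gives
\[
\int_{E_n}|\nabla f|^2\ge\kappa\varphi_0^2/4 .
\]
We also have $f\le C$, because the Dirichlet heat kernel is dominated by the Gaussian one. Hence Lemma \ref{lem:weight} provides, for small $\eps$, a field $a\in\mathcal M_\eps$ with
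\[
\la(\Delta,D)-\la(a:D^2,D)\ge C^{-1}\big(1-e^{-\gamma_0s_n}\big)-C\eps .
\]
For large $n$ we have $s_n=\sum_{k<n}\sigma(\theta^k)\ge C^{-1}(\Omega(\eps)-\eps)$. So the right-hand side is at least $C^{-1}\min\{1,\Omega(\eps)\}-C\eps$. On the other hand, $(1-\eps)I\in\mathcal M_\eps$ lowers the eigenvalue by at least $\eps\la(\Delta,B)$. The better of these two choices gives the required bound.\qed

\subsection{Proof of Theorem \ref{thm:lip}}\label{p:lip}
Let $\la:=\la(L,D)$ and, for $t\in[0,1]$,
\[
\la_t:=\la(L+t\kappa_0\rho^{-2},D).
\]
By P3) and Proposition \ref{prop:hardy} we have $-C\le\la_t\le\la$ and
\begin{equation}\label{conc}
\la_t\ge(1-t)\la-Ct .
\end{equation}
By P4) the potential $V:=t\kappa_0\rho^{-2}+\la_t$ satisfies $|V|\le K\rho^{-2}$, with $K$ independent of $t$. By P2) the equation $(L+V)\phi=0$ has a positive solution. Lemma \ref{lem:corr} gives a positive $\tilde\phi$ with
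\[
(\tilde L+\la_t)\tilde\phi\le(C_1\eps-t\kappa_0)\rho^{-2}\tilde\phi ,
\]
where $C_1$ does not depend on $t$. For small $\eps$ we may take $t=C_1\eps/\kappa_0$. Then, by \eqref{conc},
\[
\la(\tilde L,D)\ge\la_t\ge\la-C(1+|\la|)\eps .
\]
This is the required one-sided bound.\qed

\subsection{Proof of Theorem \ref{thm:visc}}\label{p:visc}
Let $\beta$ be as in Lemma \ref{lem:unst}. Fix $1/(4\beta)<\la_-<\la_+<1/4$ and a sequence of small numbers $\eps_n\to0+$. Choose $a_n\in\mathcal P$ such that
\[
(\overline{a_n})_{11}<2-4\la_+,\qquad M^n_{11}>\beta,\quad\text{where }M^n:=\overline{a_n+\eps_nI}.
\]
Conjugation by $\exp(-x_1/(2M^n_{11}))$ shows that, for a ball $B$,
\[
\nu_n:=\la(M^n:D^2+\partial_1,B)=\frac1{4M^n_{11}}+\la(M^n:D^2,B).
\]
We fix the radius of $B$ so large that $\nu_n<\la_-$ for all $n$. Let $B_n$ be balls of this radius such that the balls $4B_n$ are disjoint.

Take $\chi_n\in C_c^\infty(3B_n)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $2B_n$. Take also a smooth $g:\R^d\to[1/25,1]$ equal to $1$ on each $B_n$ and to $1/25$ off $\bigcup_n2B_n$. Put
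\[
\Theta_n(x,y):=g(x)\big((1-\chi_n(x))I+\chi_n(x)a_n(y)\big).
\]
Define $a(x):=\Theta_n(x,N_nx)$ on $3B_n$, and $a:=I/25$ elsewhere. This field is smooth, bounded and uniformly elliptic. We show that both inequalities of the theorem hold if each $N_n$ is large enough.

{\em The lower bound.} We have $(\bar\Theta_n)_{11}<2-4\la_+$ everywhere. On $2B_n$ this follows from the choice of $a_n$, and off $2B_n$ from $\Theta_n\le I$. Therefore $v:=e^{-x_1/2}$ satisfies
\[
\bar\Theta_n:D^2v+\partial_1v+\la_+v<0 .
\]
By \eqref{two}, for large $N_n$ the function $v_{N_n}$ is positive and $(L+\la_+)v_{N_n}<0$ on $3B_n$. It equals $v$ near $\partial(3B_n)$. These functions, extended by $v$ outside the balls, form a positive supersolution on $\R^d$. Hence $\la(L,\R^d)\ge\la_+$.

{\em The upper bound.} Let $\varphi$ be the principal eigenfunction of $\bar L:=M^n:D^2+\partial_1$ in $B_n$. We have
\[
(\bar L+\la_-)(\varphi+t\varphi^2)=(\la_--\nu_n)\varphi+t\big(2M^n\nabla\varphi\cdot\nabla\varphi+(\la_--2\nu_n)\varphi^2\big).
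\]
For small $t>0$ this is positive on $\bar B_n$, since $\nabla\varphi\ne0$ on $\partial B_n$ by the Hopf lemma. Apply \eqref{two} to $\varphi+t\varphi^2-t'$, with a small $t'>0$, and to the field $a_n(y)+\eps_nI$. For large $N_n$ we obtain a smooth function $z$ that is negative on $\partial B_n$, positive somewhere in $B_n$, and satisfies
\[
(L+\eps_n\Delta+\la_-)z>0\quad\text{in }B_n .
\]
A positive multiple $\phi$ of the principal eigenfunction of $L+\eps_n\Delta$ in $B_n$ touches $z$ from above at an interior point. At that point $(L+\eps_n\Delta+\la_-)\phi>0$. Thus $\la(L+\eps_n\Delta,B_n)<\la_-$, and \eqref{visc} follows from P2).\qed

\subsection{Proof of Theorem \ref{thm:BN}}\label{p:BN}
We first check that both eigenvalues are bounded by $C(d,\Lambda)$ in absolute value. The test function $1$ gives $\overline\la\le\Lambda$ and $\underline\la\ge-\Lambda$. For $d=1$ we also have $\underline\la\le\overline\la$, by \cite[Proposition 3.1]{BN}. For $d\ge2$ we have $\overline\la\ge-\la(L,\R^d)\ge-C$. Moreover, every $\phi\in\mathcal A$ is touched from above by a multiple of $v:=\exp\sqrt{1+|x|^2}$, and $Lv\le Cv$. So $\underline\la\le C$ by the strong maximum principle.

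We may therefore assume that $\eps$ is small. By symmetry it suffices to show the following for $|\la|\le C$. If $\phi\in\mathcal A$ and $L\phi\le\la\phi$, then $\tilde L\tilde\phi\le(\la+C\eps)\tilde\phi$ for some $\tilde\phi\in\mathcal A$. If $L\phi\ge\la\phi$, then $\tilde L\tilde\phi\ge(\la-C\eps)\tilde\phi$ for some $\tilde\phi\in\mathcal A$.

{\em The case $d=1$.} We use powers of $\phi$, as is done for the drift in \cite{BNV,BN}. With $m:=\tilde a/a$ and $\psi:=\log\phi$,
\[
\frac{\tilde L\phi^s}{\phi^s}=sm\frac{L\phi}{\phi}+(1-sm)c+s(1-m)b\psi'+s(s-1)\tilde a\,(\psi')^2 .
\]
Note that $|1-m|\le\Lambda\eps$. So the sum of the last two terms is at most $C\eps$ for $s=1-\eps$, and at least $-C\eps$ for $s=1+\eps$. We take $\tilde\phi=\phi^{1-\eps}$ in the first case and $\tilde\phi=\phi^{1+\eps}$ in the second.

{\em The case $d\ge2$.} The function $x\mapsto\sup_y(|\log\phi(y)|-|x-y|)$ is $1$-Lipschitz, dominates $|\log\phi|$, and is $o(|x|)$. Mollifying it and adding a constant, we get a smooth $k=o(|x|)$ with $|\nabla k|+|D^2k|\le C$ and $2e^{-k}\le\phi\le\frac12e^k$. Choose $K=K(d,\Lambda)$ such that $|(L-\la)e^{\pm k}|\le Ke^{\pm k}$.

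If $L\phi\le\la\phi$, then $e^{-k}\le\phi$ are a subsolution and a supersolution of
\[
(L-\la)u+K(2e^{-k}-u)^+=0 .
\]
If $L\phi\ge\la\phi$, then $\phi\le e^k$ are a subsolution and a supersolution of
\[
(L-\la)u-K(2u-e^k)^+=0 .
\]
In each case monotone iteration on large balls, together with the interior estimates, gives a solution $u$ on $\R^d$ between the two functions. Thus $|\log u|\le k$ and $(L+V)u=0$, where $0\le V+\la\le K$ in the first case and $-2K\le V+\la\le0$ in the second. Lemma \ref{lem:corr}, with $\rho\equiv1$, gives $\tilde\phi\in\mathcal A$ such that $|(\tilde L+V)\tilde\phi|\le C\eps\tilde\phi$. This function has the required property.\qed

\end{document}
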